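\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\DeclareMathOperator{\aff}{aff}

\begin{document}

\title{Lines through sets of $f$-vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}\noindent
Sj\"oberg and Ziegler showed that the pairs $(f_1,f_2)$ of $4$-polytopes do
not form a semi-algebraic set of lattice points, and that the same is true
for the $f$-vectors of general or of simplicial $d$-polytopes when $d\ge6$.
We give a short proof. For each of these sets we write down lines whose
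lattice points enter and leave the set arbitrarily often. The only algebra
needed is that a polynomial in one variable has no more roots than its degree.
\end{abstract}

\maketitle

\section{Introduction}

Write $\F^d\subset\Z^d$ for the set of $f$-vectors $(f_0,\dots,f_{d-1})$ of
$d$-polytopes, $\F^d_s$ for the subset that comes from simplicial polytopes,
and $\Pi_{12}(\F^4)\subset\Z^2$ for the set of pairs $(f_1,f_2)$ of
$4$-polytopes. By a result of Steinitz \cite{Steinitz} from 1906, one linear
equation and two linear inequalities single out $\F^3$ among the integer
points. Later descriptions of face numbers, beginning with Gr\"unbaum's
\cite[Sect.~10.4]{Gruenbaum}, often have a similar form, with polynomials in
place of linear functions. Sj\"oberg \& Ziegler \cite{SZ} captured this
pattern as follows.

\begin{definition}[Semi-algebraic sets of lattice points]
A set $S\subseteq\R^d$ is \emph{semi-algebraic} if it is a finite union of
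solution sets of finite systems of real polynomial equations and inequalities.
We call $A\subseteq\Z^d$ a \emph{semi-algebraic set of lattice points} if
$A=S\cap\Lambda$, where $S$ is semi-algebraic and $\Lambda$ is an affine
lattice, that is, a translate of a discrete subgroup of $\R^d$.
\end{definition}

Their main results say that the pattern breaks down in two places.

\begin{theorem}[{\cite[Thm.~1.3]{SZ}}]\label{thm:four}
$\Pi_{12}(\F^4)$ is not a semi-algebraic set of lattice points.
\end{theorem}

\begin{theorem}[{\cite[Thm.~1.4 and Sect.~5]{SZ}}]\label{thm:six}
For $d\ge6$, neither $\F^d$ nor $\F^d_s$ is a semi-algebraic set of lattice
points.
\end{theorem}

The proofs in \cite{SZ}, which are the only earlier ones we know of, rest on a
``strip lemma'' about families of translates of an algebraic curve. It is
derived from the Tarski--Seidenberg theorem and from the asymptotic behavior of
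the boundary of a semi-algebraic set. For Theorem~\ref{thm:four} it is combined
with Barnette's complete description of $\Pi_{12}(\F^4)$ \cite{Barnette}, a
case analysis of square roots, and a density argument. For
Theorem~\ref{thm:six} it is combined with the $g$-theorem.

Here we replace the strips by straight lines. In both theorems the relevant
boundary is a row of teeth whose tips lie on a convex curve. Far out, the teeth
are deep and the curve bends slowly, so the line through two consecutive tips
cuts off many of the following teeth as well. One binomial identity verifies
this in each case. We use neither real algebraic geometry nor Barnette's
theorem; the one substantial result that we quote is the $g$-theorem.

Section~\ref{sec:technique} contains the criterion. We apply it to
Theorem~\ref{thm:four} in Section~\ref{sec:four} and to Theorem~\ref{thm:six}
in Section~\ref{sec:six}. The questions in \cite{SZ} about the full sets $\F^4$
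and $\F^5$ are not treated here.

\section{Proof technique}\label{sec:technique}

Let $\aff_\Z A$ be the set of affine combinations of points of $A$ with integer
coefficients. Every affine lattice that contains $A$ contains $\aff_\Z A$.
We call the points of $(\aff_\Z A)\setminus A$ the \emph{holes} of $A$.

The following lemma is a variant of the ``curve lemma'' \cite[Lemma~3.1]{SZ},
which asks for one curve with infinitely many alternations. We allow the curve
to change with the number of alternations, and then lines suffice. The proof is
the standard way to bound a degree by counting sign changes.

\begin{lemma}[Line lemma]\label{lem:line}
Let $A\subseteq\Z^d$. Suppose that for every $N$ some line contains $N$
pairwise disjoint closed segments, each of which joins a point of $A$ to a hole
of $A$. Then $A$ is not a semi-algebraic set of lattice points.
\end{lemma}

\begin{proof}
Assume that $A=S\cap\Lambda$. The holes of $A$ lie in $\Lambda$, so they lie
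outside $S$. Membership in $S$ depends only on the signs of finitely many
nonzero polynomials; let $D$ be the sum of their degrees. On a given line,
those that do not vanish identically have at most $D$ zeros in total. On a
segment of the line that avoids these zeros, all the signs are constant, so the
segment cannot join a point of $A$ to a hole. Hence $N\le D$, which fails for
large~$N$.
\end{proof}

We also recall the $g$-theorem. Let $m=\lfloor d/2\rfloor$. For
$g=(g_1,\dots,g_m)\in\R^m$ put $h_i=h_{d-i}=1+g_1+\dots+g_i$ for $0\le i\le m$,
and define
\[
  \Phi_d(g)=(f_0,\dots,f_{d-1}),\qquad
  f_{j-1}=\sum_{i=0}^{j}\binom{d-i}{j-i}h_i .
\]
The map $\Phi_d$ is affine. It is injective, since for $1\le j\le m$ the
coordinate $f_{j-1}$ equals $g_j$ plus a function of $g_1,\dots,g_{j-1}$.
Given $i\ge1$, each positive integer $x$ has a unique expansion
$x=\binom{a_i}{i}+\dots+\binom{a_s}{s}$ with $a_i>\dots>a_s\ge s\ge1$. One sets
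\[
  x^{\langle i\rangle}=\binom{a_i+1}{i+1}+\dots+\binom{a_s+1}{s+1},
  \qquad 0^{\langle i\rangle}=0 .
\]
In particular, $x^{\langle1\rangle}=\binom{x+1}{2}$.

\begin{theorem}[$g$-theorem; Billera \& Lee \cite{BL}, Stanley \cite{Stanley}]
\label{thm:g}
The set $\F^d_s$ consists of the points $\Phi_d(g)$ with $g\in\Z_{\ge0}^m$ and
$g_{i+1}\le g_i^{\langle i\rangle}$ for $1\le i<m$.
\end{theorem}

\section{Edges and ridges of 4-polytopes}\label{sec:four}

In this section $A=\Pi_{12}(\F^4)$. We use the linear change of coordinates
\[
  \pi(n,e)=(e,\,2e-2n),
\]
under which the integer points $(f_1,f_2)$ correspond to the pairs with
$n\in\frac12\Z$ and $e\in\Z$. We need only three facts about $A$. The second is
the dual form of the main inequality in Barnette's description \cite{Barnette}.

\begin{lemma}\label{lem:four}\leavevmode
\begin{enumerate}
\item[(i)] If $n\ge5$ and $e$ are integers with $4n-10\le e\le\binom n2$, then
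$\pi(n,e)\in A$.
\item[(ii)] If $\pi(n,e)\in A$, then $e\le\binom{\lfloor n\rfloor}{2}$.
\item[(iii)] $\aff_\Z A=\Z^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Apply Theorem~\ref{thm:g} with $d=4$ and $g=(n-5,\,e-4n+10)$, noting that
$g_1^{\langle1\rangle}=\binom{n-4}{2}=\binom n2-4n+10$. This gives a polytope
with $f_1=10+4g_1+g_2=e$ and $f_2=10+6g_1+2g_2=2e-2n$.

(ii) Take a $4$-polytope with $(f_1,f_2)=\pi(n,e)$. Each facet has at least
four ridges and each ridge lies in two facets, so $f_3\le f_2/2$. Euler's
equation yields $f_0=f_1-f_2+f_3\le f_1-f_2/2=n$. Thus
$e\le\binom{f_0}{2}\le\binom{\lfloor n\rfloor}{2}$.

(iii) By (i), the set $A$ contains $(10,10)$, $(14,16)$ and $(15,18)$. The
differences of its points therefore generate $(4,6)-3(1,2)=(1,0)$. As $A$ is
symmetric by duality, they also generate $(0,1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:four}]
Given $N$, choose an integer $k\ge3$ with $k>\binom N2$, and consider the line
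\[
  e=\binom{2k}{2}+2k(n-2k).
\]
For $j=1,\dots,N$ it passes through $(2k+j,\,e_j)$ and
$(2k+j+\frac12,\,e_j+k)$, where
\[
  e_j=\binom{2k}{2}+2kj=\binom{2k+j}{2}-\binom j2 .
\]
Since $\binom{2k}{2}\ge8k-10$ and $2kj\ge4j$, we have
$4(2k+j)-10\le e_j\le\binom{2k+j}{2}$. So $\pi(2k+j,\,e_j)$ lies in $A$ by
Lemma~\ref{lem:four}(i). On the other hand $e_j+k>\binom{2k+j}{2}$, so the
integer point $\pi(2k+j+\frac12,\,e_j+k)$ is a hole by
Lemma~\ref{lem:four}(ii) and~(iii). The $N$ segments that join these pairs are
collinear and pairwise disjoint, and Lemma~\ref{lem:line} applies.
\end{proof}

\begin{remark}
Contrary to a comment in \cite[Sect.~3]{SZ}, a single curve would also do for
this set. The parabola $4e=n(2n-3)$ contains $(4s,\,8s^2-3s)$ and
$(4s+\frac32,\,8s^2+3s)$. By Lemma~\ref{lem:four}, for each integer $s\ge2$ the
map $\pi$ sends the first point into $A$ and the second to a hole.
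\end{remark}

\section{The $f$-vectors in dimensions 6 and higher}\label{sec:six}

Now let $d\ge6$, and let $A$ be either $\F^d$ or $\F^d_s$. We work in the plane
parametrized by the injective affine map
\[
  \iota(x,y)=\Phi_d(x,x,y,0,\dots,0).
\]
The choice of this plane, and the passage from simplicial to general polytopes
in the next lemma, are due to Sj\"oberg \& Ziegler \cite[Sect.~5]{SZ}.

\begin{lemma}\label{lem:six}
Let $x,y\ge0$ be integers. The point $\iota(x,y)$ lies in $A$ if
$y\le x^{\langle2\rangle}$, and it is a hole of $A$ otherwise.
\end{lemma}

\begin{proof}
As $x\le x^{\langle1\rangle}$ and $\Phi_d$ is injective, Theorem~\ref{thm:g}
shows that $\iota(x,y)\in\F^d_s$ if and only if $y\le x^{\langle2\rangle}$.
In particular, $\F^d_s$ contains the three points on the right-hand side of
\[
  \iota(x,y)=(1-x)\,\iota(0,0)+(x-y)\,\iota(1,0)+y\,\iota(1,1).
\]
It follows that $\iota(x,y)$ lies in $\aff_\Z A$, and that it satisfies the
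equation $2f_{d-2}=df_{d-1}$, which holds for simplicial polytopes. Conversely,
a $d$-polytope that satisfies this equation is simplicial: each ridge lies in
two facets, and each facet has at least $d$ ridges, with equality only for a
simplex. Hence $\iota(x,y)\in A$ if and only if $\iota(x,y)\in\F^d_s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:six}]
Given $N$, choose a positive integer $k$ so large that
\[
  k\binom{N+1}{2}+\binom{N+1}{3}<\binom k2 ;
\]
this is possible because the left-hand side is only linear in $k$. Consider the
line $y=\ell(x)$, where
\[
  \ell(x)=\binom{2k+1}{3}+k\left(x-\binom{2k}{2}\right),
\]
and put $x_j=\binom{2k+j}{2}$ for $j\ge0$. We claim that
\[
  \delta_j:=x_j^{\langle2\rangle}-\ell(x_j)
  =\binom{2k+j+1}{3}-\ell(x_j)
  =k\binom{j+1}{2}+\binom{j+1}{3}.
\]
Indeed, both sides of the last equation vanish for $j=0$, and in the step from
$j$ to $j+1$ both grow by
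\[
  \binom{2k+j+1}{2}-k(2k+j)=k(j+1)+\binom{j+1}{2}.
\]
Thus $0\le\delta_j<\binom k2$ for $j=1,\dots,N$.

Next, $x_j+k$ has the expansion $\binom{2k+j}{2}+\binom k1$, so for these $j$
\[
  (x_j+k)^{\langle2\rangle}-\ell(x_j+k)
  =\delta_j+\binom{k+1}{2}-k^2=\delta_j-\binom k2<0 .
\]
The values $\ell(x_j)$ and $\ell(x_j+k)$ are positive integers. By
Lemma~\ref{lem:six}, the point $\iota(x_j,\ell(x_j))$ lies in $A$, while
$\iota(x_j+k,\ell(x_j+k))$ is a hole. The $N$ segments that join these pairs
lie on one line, and they are pairwise disjoint because
$x_{j+1}=x_j+2k+j>x_j+k$. Lemma~\ref{lem:line} completes the proof.
\end{proof}

\end{document}
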